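\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{yamabe}{Yamabe Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The discrete Yamabe problem in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the discrete Yamabe problem for piecewise flat three-manifolds, in which metrics are changed by vertex scaling and curvature is measured by Regge's angle defects. We prove that every piecewise flat metric on a closed three-manifold becomes discrete conformally equivalent to a metric of constant discrete scalar curvature once eight vertices are added inside one tetrahedron. Nothing is assumed about the sizes, shapes or angle defects of the tetrahedra.

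Explicit examples on every three-manifold show that the statement is false without additional vertices. None are needed if the discrete Yamabe constant is positive. In that case the constant is attained, and the discrete Yamabe flow converges from every initial metric. We also show that every simplicial triangulation of a closed three-manifold carries a metric of constant positive discrete scalar curvature.
\end{abstract}

\section{Introduction}

One of the central questions of conformal geometry is the following.

\begin{yamabe}
Can every Riemannian metric on a closed manifold be multiplied by a positive function so that its scalar curvature becomes constant?
\end{yamabe}

The answer is yes, by uniformization on surfaces and by the work of Yamabe, Trudinger, Aubin and Schoen in higher dimensions \cite{LP}. Hana Dal Poz Kou\v{r}imsk\'a \cite{K} proved a polyhedral version for surfaces. She divides the angle defect at a vertex by the area of its Voronoi cell, and finds in every discrete conformal class a metric for which this quotient is constant. Our aim is a corresponding theorem in dimension three.

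A closed \emph{piecewise flat three-manifold} $(M,T,\ell)$ consists of a triangulation $T$ of a closed connected three-manifold $M$ and of edge lengths $\ell$ that make every tetrahedron a non-degenerate Euclidean one. Following Tullio Regge \cite{Re}, the \emph{angle defect} $\delta_e$ of an edge $e$ is $2\pi$ minus the sum of the dihedral angles around $e$. For a triangle $F$, let $|F|$ be its area and let $F^*$ be the signed distance between the circumcentres of the two adjacent tetrahedra. With a vertex $i$ we associate a total curvature and a dual volume,
\[
W_i=\frac12\sum_{e\ni i}\delta_e\ell_e,\qquad A_i=\frac19\sum_{F\ni i}|F|\,F^*.
\]
They take over the roles that the angle defect and the area of the Voronoi cell play in \cite{K}.

\begin{definition}[David Glickenstein \cite{G}]\label{def:csc}
The metric $\ell$ has \textbf{constant discrete scalar curvature} $K$ if $W_i=KA_i$ for every vertex $i$.
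\end{definition}

The \emph{discrete conformal class} of $\ell$ consists of all piecewise flat metrics on $T$ of the form
\[
(u*\ell)_{ij}=\exp\Big(\frac{u_i+u_j}{2}\Big)\,\ell_{ij},
\]
where $u$ is a function on the vertices. The \emph{discrete Yamabe problem}, formulated by Daniel Champion, Glickenstein and Andrea Young \cite{CGY}, asks for a metric of constant discrete scalar curvature in this class. Our main result is the following.

\begin{theorem}[Discrete Yamabe theorem]\label{thm:main}
Let $(M,T,\ell)$ be a closed piecewise flat three-manifold. Any given tetrahedron of $T$ can be subdivided, using eight new vertices in its interior, so that the discrete conformal class of the subdivided metric contains a metric of constant discrete scalar curvature.
\end{theorem}

The subdivision only adds marked points and does not change $M$ as a metric space. It cannot be omitted.

\begin{theorem}\label{thm:counter}
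Every closed three-manifold has a triangulation by regular tetrahedra whose discrete conformal class contains no metric of constant discrete scalar curvature.
\end{theorem}

There is, however, a natural condition under which no subdivision is needed. Define the \emph{Regge action}, the volume, and the \emph{Yamabe quotient} by
\[
\cR=\sum_e\delta_e\ell_e,\qquad \cV=\sum_\sigma|\sigma|,\qquad Q=\frac{\cR}{\cV^{1/3}}.
\]
The infimum $Y$ of $Q$ over a discrete conformal class is its \emph{Yamabe constant}.

\begin{theorem}\label{thm:positive}
If $Y>0$, then the infimum is attained, by a metric of constant positive discrete scalar curvature. Moreover, for every initial metric in the class the discrete Yamabe flow
\begin{equation}\label{eq:flow}
\dot u_i=-\cV^{-1/3}\Big(W_i-\frac{\cR}{\cV}A_i\Big)
\end{equation}
exists for all $t\ge0$ and converges to a metric of constant discrete scalar curvature.
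\end{theorem}

The hypothesis cannot be weakened to $Y\ge0$ (Section~\ref{sec:counter}). The smooth picture is thus reversed: there the case $Y\le 0$ is the easy one, whereas existence for $Y>0$ rests on the positive mass theorem, as does Simon Brendle's convergence theorem for the flow \cite{Br}. If the class is not prescribed, then every simplicial triangulation admits a solution.

\begin{theorem}\label{thm:every}
Every simplicial triangulation of a closed three-manifold carries a piecewise flat metric of constant positive discrete scalar curvature.
\end{theorem}

The proofs are variational. In the coordinates $e^{-u_i}$ a conformal class is an open convex cone. There are two ways to leave it: a vertex escapes to infinity, or a tetrahedron collapses. In the first case $Q$ tends to $+\infty$. In the second case the volume of the tetrahedron vanishes like a square root while $\cR$ stays Lipschitz, and wherever $Q>0$ this pushes the flow back into the cone. Critical point theory is therefore available at all positive levels of $Q$. The eight vertices of Theorem~\ref{thm:main} allow the metric to develop a long thin neck, and this creates a mountain pass.

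We point out what the theorems do not say. The dual volumes $A_i$ are signed, as in \cite{G,CGY}, and we do not claim that they are positive or that our solutions are Delaunay. The solutions in Theorems~\ref{thm:main} and~\ref{thm:every} have positive curvature on every manifold, including the torus, which has no smooth metric of positive scalar curvature \cite{SY}. In general, then, they do not approximate smooth Yamabe metrics. The triangulations in Theorem~\ref{thm:counter} have loops and multiple edges, as is permitted in \cite{CGY}. Finally, our arguments do not cover dimensions above three.

Vertex scaling goes back to Ro\v{c}ek and Williams \cite{RW} and to Luo \cite{Luo}. On surfaces, the existence theorems of Gu, Luo, Sun and Wu \cite{GLSW}, Dal Poz Kou\v{r}imsk\'a \cite{K}, and Xu and Zheng \cite{XZ} avoid collapsing triangles by flipping edges. In dimension three the edges carry the curvature and cannot be flipped away. Glickenstein \cite{G} derived the variational formulas and proved local rigidity results. Existence was established in every class on the double tetrahedron \cite{CGY}, and constant curvature metrics on boundary complexes of cyclic polytopes were studied in \cite{CMMY}. We know of no published existence theorem for general triangulations. For the different problem of ball packings \cite{CR}, Ge, Jiang and Shen \cite{GJS} deal with collapse by extending the functional to degenerate packings.

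Some of our tools are adapted from other settings. The Lorentzian description of vertex scaling is familiar from \cite{Pe,BPS}. Lemma~\ref{lem:tips} is modelled on the analysis of divergent conformal factors in \cite[Section 5.2]{K}. Expressing the Regge action through Euler characteristics of plane sections is an instance of the integral geometry in \cite{CMS}. An infinite slope of a volume function at degenerate simplices was exploited by Rivin \cite{Ri}, and the mountain pass method is due to Ambrosetti and Rabinowitz \cite{AR}.

Section~\ref{sec:prelim} describes conformal classes as convex cones and recalls a formula from integral geometry. Section~\ref{sec:counter} contains the counterexamples. Section~\ref{sec:var} sets up the variational principles, and Section~\ref{sec:exist} proves Theorems~\ref{thm:main}, \ref{thm:positive} and~\ref{thm:every}.

\section{Fundamental definitions and results}\label{sec:prelim}

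A \emph{triangulation} $T$ of $M$ is a finite collection of tetrahedra with faces glued in pairs, whose quotient is $M$. Its vertex set is $V$. Several of the four \emph{corners} of a tetrahedron may be the same vertex, and incidences are always counted with multiplicity. The link of each vertex is a sphere, and any two tetrahedra are joined by a chain in which consecutive tetrahedra share a face. The \emph{degree} $d_e$ of an edge is the number of tetrahedra around it, so that $|\delta_e|\le\pi(2+d_e)$. A \emph{metric} is always a piecewise flat metric with non-degenerate tetrahedra.

\subsection{Variation of the action and the volume}

Schl\"afli's formula gives $d\cR=\sum_e\delta_e\,d\ell_e$. Under vertex scaling one has \cite{G}
\begin{equation}\label{eq:first}
\frac{\partial\cR}{\partial u_i}=W_i,\qquad \frac{\partial\cV}{\partial u_i}=3A_i,\qquad \sum_iW_i=\cR,\qquad\sum_iA_i=\cV .
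\end{equation}
In particular, the constant in Definition~\ref{def:csc} is $K=\cR/\cV$, and it has the sign of $Q$.

\subsection{Discrete conformal classes}

We put $y_i=e^{-u_i}$, so that the scaled lengths are $\ell_{ij}/\sqrt{y_iy_j}$. Let $\sigma$ be a tetrahedron with corners $1,\dots,4$, and let $L=(\ell_{ij}^2)$ be its $4\times4$ matrix of squared lengths. Denote by $\Gamma_\sigma$ the set of all $y\in\R^4_{>0}$ for which the scaled lengths are those of a non-degenerate tetrahedron.

\begin{lemma}\label{lem:cone}
\begin{enumerate}
\item[a)] The form $q_\sigma(y,y')=y^TL^{-1}y'$ has signature $(+,-,-,-)$, and $\Gamma_\sigma$ is one of the two components of $\{q_\sigma(y,y)>0\}$. In particular, $\Gamma_\sigma$ is an open convex cone, and $q_\sigma(y,y')>0$ for $y\in\Gamma_\sigma$ and $y'\in\overline\Gamma_\sigma\setminus\{0\}$.
\item[b)] Writing $q_\sigma(y)=q_\sigma(y,y)$, the volume of the scaled tetrahedron is
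\[
\sqrt{\frac{|\det L|}{288}}\;\frac{\sqrt{q_\sigma(y)}}{y_1y_2y_3y_4}.
\]
\item[c)] There is a constant $C_\sigma$ such that $\max_ky_k\le C_\sigma(y_i+y_j)$ for all $y\in\Gamma_\sigma$ and any two distinct corners $i,j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Schoenberg's criterion \cite{Sc}, a symmetric matrix with zero diagonal is the matrix of squared lengths of a non-degenerate simplex if and only if it is negative definite on the hyperplane $\sum x_i=0$. Since $L$ is positive on $\one=(1,\dots,1)$, the form $\langle x,x'\rangle=x^TLx'$ has signature $(+,-,-,-)$.

The scaled matrix is $L'=D^{-1}LD^{-1}$ with $D=\operatorname{diag}(y)$. It satisfies the criterion if and only if $L$ is negative definite on $\{y^Tx=0\}$. This hyperplane is the orthogonal complement of $\xi=L^{-1}y$, so the condition is $q_\sigma(y)=\langle\xi,\xi\rangle>0$.

The basis vectors $e_i$ are null and have pairwise positive products. They therefore lie on the boundary of the same nappe of the cone $\langle x,x\rangle>0$. As $y_i=\langle\xi,e_i\rangle$, all $y_i$ are positive on this nappe and negative on the other one. This proves a). Part b) is the Cayley--Menger formula $288|\sigma|^2=-\det L'\cdot\one^TL'^{-1}\one$.

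If $\xi$ lies in the closed nappe and $y_i=0$, then $\xi$ is a multiple of $e_i$. Hence a non-zero element of $\overline\Gamma_\sigma$ has at most one vanishing coordinate, and c) follows by compactness.
\end{proof}

Restricting $y\in\R^V$ to the corners of $\sigma$, we regard $q_\sigma$ as a form on $\R^V$. The conformal class of $\ell$ is parametrized by
\[
\Omega=\{y\in\R^V: y|_\sigma\in\Gamma_\sigma\text{ for all }\sigma\}.
\]
This is an open convex cone containing $\one$. The functions $\cR$, $\cV$ and $Q$ are real analytic on $\Omega$, and $Q$ is constant along rays.

\subsection{Plane sections and cuts}

Let $\mu$ be the motion invariant measure on planes in $\R^3$, normalized so that the planes meeting a segment have measure equal to its length. For a compact convex set $\sigma$ we write $\mu(\sigma)$ for the measure of the planes meeting $\sigma$. This is twice the mean width of $\sigma$, so it is Lipschitz with respect to the Hausdorff distance. For a tetrahedron with dihedral angles $\alpha_e$ one has $\sum_e(\pi-\alpha_e)\ell_e=2\pi\mu(\sigma)$; see \cite[Chapter 13]{Sa}. Summing over $T$ gives
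\begin{equation}\label{eq:crofton}
\cR=2\pi\sum_\sigma\mu(\sigma)+\pi\sum_e(2-d_e)\ell_e .
\end{equation}

A set $S\subset V$ \emph{cuts} a simplex if the simplex has corners both in $S$ and outside $S$. The \emph{cut surface} $\Sigma_S$ is the closed surface that separates $S$ from the other vertices. It has one vertex on each cut edge, one edge in each cut triangle, and one face in each cut tetrahedron. If $S=\{i\}$ and there is no loop at $i$, then $\Sigma_S$ is the link of $i$. More generally, if the simplices with all corners in $S$ form one embedded simplex and its faces, then $\Sigma_S$ bounds a regular neighbourhood of this simplex and is a sphere.

\section{Counterexamples to existence of metrics with constant curvature}\label{sec:counter}

Let $(M,T_0,\ell_0)$ have a single vertex. Let $F$ be an acute triangle of $T_0$, with circumradius $r$. Take two cones over $F$ and glue them along their three lateral faces. Cut $M$ open along $F$ and insert the resulting ball. We obtain a triangulation $T$ of $M$ with two vertices.

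Let $\ell_t$ agree with $\ell_0$ on the old edges and give length $t$ to the three new ones. This is a metric if and only if $t>r$. The metrics $\ell_t$ and their constant multiples form one discrete conformal class.

\begin{proposition}\label{prop:pillow}
If $\cR(\ell_0)\le0$, then this class contains no metric of constant discrete scalar curvature, and its Yamabe constant is $Q(\ell_0)$.
\end{proposition}

\begin{proof}
The apex of each cone lies at height $\sqrt{t^2-r^2}$ above the circumcentre of $F$. Since the circumcentre is inside $F$, the solid angle $\omega(t)\in(0,2\pi)$ at the apex is decreasing in $t$. The three dihedral angles at the apex add up to $\pi+\omega$. Hence, by Schl\"afli's formula,
\[
\cR'(t)=4\pi-2\omega(t),\qquad \cV'(t)=\frac{2|F|\,t}{3\sqrt{t^2-r^2}} .
\]
The quotient $f=\cR'/\cV'$ is therefore positive and increasing. As $t\downarrow r$ the inserted ball flattens out, so that $\cR\to\cR(\ell_0)$ and $\cV\to\cV(\ell_0)$. It follows that
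\[
\cR(t)=\cR(\ell_0)+\int_r^tf\,\cV'\le f(t)\cV(t),
\qquad
Q'=\cV^{-4/3}\,\cV'\,\Big(f\cV-\frac{\cR}{3}\Big)>0 .
\]
By \eqref{eq:first}, a metric of constant discrete scalar curvature would be a critical point of $Q$. There is none, and the infimum of $Q$ is its limit at $t=r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Every closed connected three-manifold has one-vertex triangulations with arbitrarily many tetrahedra \cite[Chapter 1]{Ma}. Choose one with $N\ge6$ tetrahedra. Since $\chi(M)=0$, it has $N+1$ edges. If all of them have length one, then
\[
\cR(\ell_0)=2\pi(N+1)-6N\arccos\tfrac13<2\pi-1.1\,N<0 .
\]
All tetrahedra of $\ell_1$ are regular, and Proposition~\ref{prop:pillow} applies.
\end{proof}

We may also take for $(M,T_0,\ell_0)$ a flat torus with one vertex and an equilateral face, obtained from the standard division of a suitable parallelepiped into six tetrahedra. This gives a class with $Y=0$ that contains no metric of constant discrete scalar curvature.

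\section{Variational principles}\label{sec:var}

The quotient $Q$ is built from the action and the volume. We first establish one property of each, and then turn these into a criterion for existence.

\subsection{The two building blocks}

\paragraph{The action.} When a metric is stretched across cut surfaces, the action detects their Euler characteristics.

\begin{lemma}\label{lem:neck}
There are constants $c,C>0$, depending only on $T$, with the following property. Let $S_1,\dots,S_m\subset V$ be sets whose cut surfaces are spheres, and suppose that no tetrahedron is cut by two of them. Let $L_1,\dots,L_m,D>0$, and let $\ell$ be a metric such that
\[
|\ell_e-L_k|\le D\ \text{ if $e$ is cut by $S_k$},\qquad \ell_e\le D\ \text{ if $e$ is not cut by any $S_k$}.
\]
If $L=\sum_kL_k\ge CD$, then $Q(\ell)\ge c\,(L/D)^{2/3}$.
\end{lemma}

\begin{proof}
A tetrahedron cut by $S_k$ is within Hausdorff distance $D$ of any of its cut edges. Hence $\mu(\sigma)=L_k+O(D)$. For the remaining tetrahedra $\mu(\sigma)=O(D)$. The degrees of the edges cut by $S_k$ add up to twice the number of triangles cut by $S_k$. Formula \eqref{eq:crofton} thus gives
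\[
\cR=2\pi\sum_kL_k\,\chi(\Sigma_{S_k})+O(D)=4\pi L+O(D).
\]
A cut tetrahedron has either a face or a pair of opposite edges that is not cut. In both cases its volume is $O(D^2(L_k+D))$. The other tetrahedra have volume $O(D^3)$. Hence $\cV=O(D^2(L+D))$, and the claim follows.
\end{proof}

\paragraph{The volume.} Let $y^*$ be a boundary point of $\Omega$ with positive coordinates. The set $\mathcal D$ of tetrahedra with $q_\sigma(y^*)=0$ is not empty. For $\sigma\in\mathcal D$ let $n_\sigma=2q_\sigma(y^*,\cdot)$ be the differential of $q_\sigma$ at $y^*$. By Lemma~\ref{lem:cone}\,a),
\begin{equation}\label{eq:normal}
n_\sigma(y^*)=0,\qquad n_\sigma(y)>0\quad\text{for all }y\in\Omega .
\end{equation}
The next lemma says that, at positive levels, $-dQ$ is dominated by these inward normals.

\begin{lemma}\label{lem:barrier}
Let $a>0$. As $y\to y^*$ within $\{y\in\Omega:Q(y)\ge a\}$,
\[
-dQ=\sum_{\sigma\in\mathcal D}\lambda_\sigma n_\sigma+o(\lambda),
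\qquad\text{where }\lambda_\sigma=\lambda_\sigma(y)>0\text{ and }\lambda=\sum_{\sigma\in\mathcal D}\lambda_\sigma\to\infty .
\]
In particular, $|dQ|\to\infty$.
\end{lemma}

\begin{proof}
Near $y^*$ all edge lengths are bounded. Hence $\cV=O(1)$, and $d\cR=O(1)$ by \eqref{eq:first}. By Lemma~\ref{lem:cone}\,b),
\[
d\cV=\sum_{\sigma\in\mathcal D}m_\sigma\,dq_\sigma+O(1),
\]
where $m_\sigma$ is $q_\sigma^{-1/2}$ times a smooth positive function. Thus $m_\sigma\to\infty$. Since $\cV^{2/3}/Q$ is bounded,
\[
-dQ=\frac{Q}{3\cV}\Big(d\cV-\frac{3\cV^{2/3}}{Q}\,d\cR\Big)
=\frac{Q}{3\cV}\Big(\sum_{\sigma\in\mathcal D}m_\sigma\,dq_\sigma+O(1)\Big).
\]
The factor $Q/(3\cV)$ is bounded below and $dq_\sigma\to n_\sigma$, so we may take $\lambda_\sigma=Qm_\sigma/(3\cV)$. Finally, $-dQ(\one)$ is at least a positive multiple of $\lambda$, by \eqref{eq:normal}.
\end{proof}

\subsection{The variational principles}

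By \eqref{eq:first},
\[
\frac{\partial Q}{\partial u_i}=\cV^{-1/3}\Big(W_i-\frac{\cR}{\cV}A_i\Big).
\]
The metrics of constant discrete scalar curvature are therefore exactly the critical points of $Q$ in $\Omega$, and \eqref{eq:flow} is the negative gradient flow of $Q$ in the coordinates $u$. The flow preserves $\sum_iu_i$. The following theorem, proved in Section~\ref{sec:proofs}, says that it develops no singularities at positive levels.

\begin{theorem}\label{thm:flow}
Let $a>0$, and let $u(t)$ be the maximal solution of \eqref{eq:flow} starting at a metric with $Q>a$. Then either $Q(u(t))=a$ for some finite $t$, or the solution exists for all $t\ge0$ and converges to a critical point in $\Omega$ with $Q\ge a$.
\end{theorem}

\begin{corollary}[Variational principle for sublevel sets]\label{cor:principle}
Suppose that for some $a>0$ the set $\{y\in\Omega:Q(y)\le a\}$ is empty or disconnected. Then the class contains a metric of constant discrete scalar curvature with $Q\ge a$.
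\end{corollary}

\begin{proof}
Assume that there is no critical point with $Q\ge a$. By Theorem~\ref{thm:flow}, every trajectory starting in $\{Q>a\}$ reaches the level $a$ in finite time. It crosses this level transversally, so the time depends continuously on the starting point. Stopping the flow at this time defines a continuous retraction of the convex set $\Omega$ onto $\{Q\le a\}$. The latter set is therefore non-empty and connected.
\end{proof}

\section{Existence of metrics with constant scalar curvature}\label{sec:exist}

In Section~\ref{sec:reduction} we deduce Theorems~\ref{thm:main} and~\ref{thm:every} from Theorem~\ref{thm:flow} and from an estimate for metrics with a long neck, Theorem~\ref{thm:ridge}. In Section~\ref{sec:behaviour} we examine how conformal factors can degenerate. In Section~\ref{sec:proofs} we prove Theorems~\ref{thm:flow}, \ref{thm:ridge} and~\ref{thm:positive}. Section~\ref{sec:examples} gives examples of classes with $Y>0$.

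\subsection{Reduction to Theorem~\ref{thm:flow} and Theorem~\ref{thm:ridge}}\label{sec:reduction}

Fix a triangulation and a set $S\subset V$ whose cut surface is a sphere. A \emph{neck} is a family of metrics $\ell^\Lambda$, defined for all large $\Lambda$, such that
\begin{itemize}
\item the edges not cut by $S$ have lengths independent of $\Lambda$, and
\item the edges cut by $S$ have lengths $\Lambda+O(1)$.
\end{itemize}

\begin{theorem}\label{thm:ridge}
Let $\ell^\Lambda$ be a neck, and let $i_0\in S$ and $j_0\notin S$ be the endpoints of a cut edge. There is $c>0$ such that, for all large $\Lambda$, every metric $u*\ell^\Lambda$ with $u_{i_0}=u_{j_0}$ satisfies $Q\ge c\Lambda^{2/3}$.
\end{theorem}

For $s\in\R$ let $\ell[s]$ denote the scaling of $\ell$ by the function equal to $s$ on $S$ and to $-s$ elsewhere. It multiplies the edges within $S$ by $e^s$ and those within $V\setminus S$ by $e^{-s}$, and it leaves the cut edges unchanged. Since $\Omega$ is a convex cone, the values of $s$ for which $\ell[s]$ is a metric form an interval.

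\begin{corollary}\label{cor:pass}
Let $\ell^\Lambda$ be a neck. Suppose that there is a constant $b$ such that, for each large $\Lambda$, there is $s>0$ for which $\ell^\Lambda[s]$ and $\ell^\Lambda[-s]$ are metrics with $Q\le b$. Then for all large $\Lambda$ the class of $\ell^\Lambda$ contains a metric of constant positive discrete scalar curvature.
\end{corollary}

\begin{proof}
Let $a=\frac c2\Lambda^{2/3}$, with $\Lambda$ so large that $a>b$. The set $\{Q\le a\}$ contains points on both sides of the hyperplane $u_{i_0}=u_{j_0}$. By Theorem~\ref{thm:ridge} it does not meet this hyperplane. It is therefore disconnected, and Corollary~\ref{cor:principle} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Realize the given tetrahedron $\sigma$ in $\R^3$ and choose a regular tetrahedron $\tau$ in its interior. After a translation and a global rescaling, the vertices $x_1,\dots,x_4$ of $\tau$ lie on the unit sphere about the origin.

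Triangulate $\sigma$ by starting from $\tau$ and adding the four corners of $\sigma$ one at a time, each time coning over the visible faces. The faces of $\sigma$ are not subdivided. Next, let $0<\eps<1$ and subdivide $\tau$ into the small copy $\eps\tau$ and the twelve tetrahedra
\begin{equation}\label{eq:stairs}
[\eps x_i,x_i,x_j,x_k],\qquad[\eps x_i,\eps x_j,x_j,x_k],\qquad[\eps x_i,\eps x_j,\eps x_k,x_k],\qquad i<j<k .
\end{equation}
We have added eight vertices. The combinatorial type of the resulting triangulation does not depend on $\eps$. Let $\tilde\ell$ be the subdivided metric, and let $S$ be the vertex set of $\eps\tau$. Then $\Sigma_S$ is a sphere, and the cut tetrahedra are those in \eqref{eq:stairs}.

Put $s=\frac12\log(1/\eps)$. We claim that $\tilde\ell[2s]$ is a metric. This scaling enlarges $\eps\tau$ to the size of $\tau$ and shrinks all other uncut tetrahedra by the factor $\eps$. It does not change the cut edges, whose lengths satisfy $|\eps x_i-x_j|=|x_i-\eps x_j|$. Hence each tetrahedron in \eqref{eq:stairs} receives the edge lengths of the tetrahedron obtained from it by exchanging $x_m$ and $\eps x_m$ for all $m$. These tetrahedra are non-degenerate, because any three of the $x_m$ are linearly independent. This proves the claim.

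Both $\tilde\ell$ and $\tilde\ell[2s]$ have edge lengths bounded independently of $\eps$, and volume at least $|\tau|$. Their Yamabe quotients are therefore bounded by a constant $b$ independent of $\eps$.

Since $\tilde\ell[0]$ and $\tilde\ell[2s]$ are metrics, so is $\tilde\ell[s]$. Put $\Lambda=\eps^{-1/2}$ and $\ell^\Lambda=\Lambda\,\tilde\ell[s]$. In this metric the edges within $S$ have the length of the edges of $\tau$, and the edges within $V\setminus S$ have their original lengths. The cut edges have lengths $\Lambda|x_i-\eps x_j|=\Lambda+O(1)$. Thus $\ell^\Lambda$ is a neck. The metrics $\ell^\Lambda[-s]$ and $\ell^\Lambda[s]$ are multiples of $\tilde\ell$ and $\tilde\ell[2s]$. By Corollary~\ref{cor:pass}, for all sufficiently small $\eps$ the class of $\tilde\ell$ contains a metric of constant discrete scalar curvature.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
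If $T$ has five vertices, it is the boundary of the four-simplex, and the equilateral metric has constant positive curvature. Assume that there are at least six vertices.

We first find two disjoint triangles. Let $1234$ and $1235$ be adjacent tetrahedra. Following a chain of tetrahedra to a sixth vertex, we find a tetrahedron $vijk$ with $i,j,k\in\{1,\dots,5\}$ and $v\notin\{1,\dots,5\}$. The triangle $ijk$ is not $123$, which already lies in two tetrahedra. By symmetry we may assume $i=4$. Then $v4j$ is disjoint from the face of $1235$ opposite to $j$.

Let $S$ be the vertex set of one of the two triangles. Then $\Sigma_S$ is a sphere. Let $\ell^\Lambda$ give length $\Lambda$ to the cut edges and length one to all others. For $|s|\le\log\Lambda$, the lengths $\ell^\Lambda[s]$ form a metric. Indeed, realize $S$ and $V\setminus S$ as regular simplices with edge lengths $e^s$ and $e^{-s}$ in orthogonal subspaces of a Euclidean space. Their circumradii are less than $\Lambda/\sqrt2$. We can therefore move their centres apart, in a further orthogonal direction, until all distances between $S$ and $V\setminus S$ equal $\Lambda$. The resulting points are affinely independent.

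For $s=\pm\log\Lambda$ all edges have length at most $\Lambda$. Moreover, any tetrahedron containing the first triangle (for the sign $+$) or the second triangle (for the sign $-$) is regular with edge length $\Lambda$. Hence $Q$ is bounded at these two metrics by a constant depending only on $T$, and Corollary~\ref{cor:pass} applies.
\end{proof}

\subsection{Behaviour of degenerating conformal factors}\label{sec:behaviour}

Fix a metric $\ell$. For $y\in\Omega$ let $M_\sigma$ be the largest value of $y$ at the corners of $\sigma$. Lemma~\ref{lem:cone}\,c) has two consequences:
\begin{align}
&M_\sigma\le2C_\sigma M_{\sigma'}\quad\text{if $\sigma$ and $\sigma'$ share a face},\label{eq:harnack}\\
&y_i<M_\sigma/(2C_\sigma)\quad\text{holds for at most one corner $i$ of $\sigma$}.\label{eq:onetip}
\end{align}

\begin{lemma}\label{lem:tips}
On $\Omega$ we have $Q(y)\to+\infty$ as $\min_iy_i/\max_iy_i\to0$.
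\end{lemma}

\begin{proof}
Normalize $\max_iy_i=1$. By \eqref{eq:harnack}, all $M_\sigma$ are bounded below by a positive constant independent of $y$. By \eqref{eq:onetip} there is a constant $c_0>0$ such that no tetrahedron has two corners with $y_i<c_0$. Call the vertices with $y_i<c_0$ \emph{tips}. There is no loop at a tip, and no tetrahedron contains two tips.

The edges that do not end at a tip have bounded scaled length. By the triangle inequality, two edges at a tip $i$ that span a triangle differ in length by a bounded amount. Since the link of $i$ is connected, all edges at $i$ have length $L_i+O(1)$, where $L_i$ is the length of one of them.

We can thus apply Lemma~\ref{lem:neck} to the sets $\{i\}$, where $i$ runs over the tips, with $D=O(1)$. As $L_i\ge y_i^{-1/2}\min_e\ell_e$, the sum of the $L_i$ tends to infinity when $\min_iy_i\to0$.
\end{proof}

\begin{proposition}[Compactness]\label{prop:compact}
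Let $0<a\le b$. Let $(u_n)$ be a sequence of conformal factors of metrics in the class, such that $\sum_iu_{i,n}$ is constant, $a\le Q(u_n)\le b$, and $|\nabla Q(u_n)|$ is bounded. Then a subsequence converges to the conformal factor of a metric in the class.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tips} the oscillation of $u_n$ is bounded, and hence so is $u_n$. A subsequence of $y_n=e^{-u_n}$ converges to a point $y^*\in\overline\Omega$ with positive coordinates. By Lemma~\ref{lem:barrier}, $y^*$ is not a boundary point.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:flow}, \ref{thm:ridge} and~\ref{thm:positive}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Suppose that $Q>a$ on the whole maximal interval $[0,t^*)$. Then
\begin{equation}\label{eq:energy}
\int_0^{t^*}|\dot u|^2\,dt=\int_0^{t^*}|\nabla Q|^2\,dt\le Q(u(0))-a .
\end{equation}

Assume first that $t^*<\infty$. By \eqref{eq:energy} and the Cauchy--Schwarz inequality, $u(t)$ converges as $t\uparrow t^*$. Hence $y(t)$ converges to a point $y^*$ with positive coordinates. By maximality, $y^*\in\partial\Omega$.

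Equip $\R^V$ with the inner product $\langle\xi,\eta\rangle=\sum_i\xi_i\eta_i/(y_i^*)^2$, and use it to regard the forms $n_\sigma$ as vectors. The flow reads $\dot y_i=-y_i^2\,\partial Q/\partial y_i$. So Lemma~\ref{lem:barrier} gives
\[
\dot y=\sum_{\sigma\in\mathcal D}\lambda_\sigma n_\sigma+o(\lambda)\qquad(t\uparrow t^*).
\]
By \eqref{eq:normal}, $\langle\dot y,\one\rangle\ge c\lambda$ near $t^*$, for some $c>0$. In particular, $\lambda$ is integrable near $t^*$. Put
\[
s_\sigma=\int_t^{t^*}\lambda_\sigma,\qquad s=\sum_{\sigma\in\mathcal D}s_\sigma>0,\qquad \xi=y^*-y(t).
\]
Integration yields $\langle\xi,\one\rangle\ge cs$ and $\xi=\sum_\sigma s_\sigma n_\sigma+o(s)$. On the other hand, $\langle n_\sigma,\xi\rangle=-n_\sigma(y(t))<0$ by \eqref{eq:normal}. Pairing the expansion of $\xi$ with $\xi$ thus gives $|\xi|^2\le o(s)\,|\xi|$, that is, $|\xi|=o(s)$. This contradicts $\langle\xi,\one\rangle\ge cs$.

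Hence $t^*=\infty$. By \eqref{eq:energy} there are times $t_n\to\infty$ with $\nabla Q(u(t_n))\to0$. By Proposition~\ref{prop:compact}, the trajectory accumulates at a critical point in $\Omega$ with $Q\ge a$. \L ojasiewicz's theorem \cite{Lo} states that a gradient trajectory of a real analytic function that has an accumulation point in the domain of the function converges to this point. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ridge}]
All constants below are independent of $\Lambda$ and $u$. Normalize $u_{i_0}=u_{j_0}=0$ and put $z=\sqrt y$.

\emph{Cut tetrahedra.} Consider a triangle $ijk$ whose edges $ij$ and $ik$ are cut. The triangle inequality for $u*\ell^\Lambda$, multiplied by $z_iz_jz_k$, reads
\[
\big|\ell^\Lambda_{ij}z_k-\ell^\Lambda_{ik}z_j\big|\le\ell^\Lambda_{jk}z_i .
\]
Here $\ell^\Lambda_{ij}$ and $\ell^\Lambda_{ik}$ are $\Lambda+O(1)$, and $\ell^\Lambda_{jk}=O(1)$. So if $z_i$ and $z_j$ are $1+O(1/\Lambda)$, then so is $z_k$.

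Since $\Sigma_S$ is connected, every cut edge is joined to $i_0j_0$ by a chain of cut triangles. Hence $z=1+O(1/\Lambda)$ at all corners of all cut tetrahedra. In particular, the cut edges of $u*\ell^\Lambda$ still have length $\Lambda+O(1)$.

\emph{Uncut tetrahedra.} Their edge lengths in $\ell^\Lambda$ do not depend on $\Lambda$, and neither do their constants $C_\sigma$. Each of them is joined, by a chain of uncut tetrahedra, to one that shares a face with a cut tetrahedron. For the latter, $M_\sigma\ge\frac12$ when $\Lambda$ is large. By \eqref{eq:harnack}, $M_\sigma$ is bounded below by a positive constant for all uncut $\sigma$. By \eqref{eq:onetip} there is $c_0\in(0,\frac12)$ such that no uncut tetrahedron has two corners with $y_i<c_0$. Again call such vertices tips. Cut tetrahedra contain no tips.

Every uncut edge that does not end at a tip has bounded length in $u*\ell^\Lambda$. As in the proof of Lemma~\ref{lem:tips}, all edges at a tip $i$ have length $L_i+O(1)$ for some $L_i>0$.

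We now apply Lemma~\ref{lem:neck} to the set $S$, with length $\Lambda$, together with the sets $\{i\}$ for the tips $i$, with lengths $L_i$. No tetrahedron is cut by two of these sets, $D=O(1)$, and $L\ge\Lambda$. We obtain $Q\ge c\Lambda^{2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Apply Theorem~\ref{thm:flow} with $a=Y/2$. The level $a$ is never reached, so every trajectory exists for all time and converges to a critical point.

Now start the flow at the terms of a minimizing sequence, normalized by $\sum_iu_i=0$. The limits are critical points whose values tend to $Y$. By Proposition~\ref{prop:compact}, a subsequence of them converges in $\Omega$. Its limit minimizes $Q$, and it has constant curvature $K=\cR/\cV>0$.
\end{proof}

\subsection{Classes with positive Yamabe constant}\label{sec:examples}

The hypothesis of Theorem~\ref{thm:positive} can be checked with formula \eqref{eq:crofton}. We give two criteria, neither of which assumes any symmetry of the metric. The first covers all metrics on the double tetrahedron and on the boundaries of the four-simplex and the four-dimensional cross-polytope. The second gives examples with arbitrarily many vertices.

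\begin{proposition}
The Yamabe constant is positive in each of the following cases.
\begin{enumerate}
\item[a)] Every edge of $T$ has degree at most four.
\item[b)] $T$ is the join of a $p$-cycle and a $q$-cycle, with $p,q\ge3$, and every tetrahedron can be labelled so that $12$ lies in the first cycle, $34$ lies in the second, and $\ell_{12}\ell_{34}\le\ell_{13}\ell_{24}/(pq)$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to show that $\cR\ge c\min_e\ell_e$ on the whole class, for some $c>0$. Indeed, by Lemma~\ref{lem:tips}, the metrics with $Q\le1$ and $\max_iy_i=1$ have edge lengths bounded above and away from zero. On them $\cR$ is then bounded below by a positive constant, and $\cV$ is bounded above.

a) Almost every plane that meets a tetrahedron $\sigma$ meets three or four of its edges. Let $m_\sigma$ be the measure of the planes meeting exactly three. Then $4\mu(\sigma)=\sum_{e\subset\sigma}\ell_e+m_\sigma$, and \eqref{eq:crofton} becomes
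\[
\cR=\frac\pi2\sum_\sigma m_\sigma+\frac\pi2\sum_e(4-d_e)\ell_e .
\]
For at least half of all directions, each of the six edges of $\sigma$ projects to at least $1/12$ of its length. In these directions the highest corner is at least $\frac1{12}\min_e\ell_e$ above the next one. Hence $m_\sigma\ge c\min_e\ell_e$.

b) The condition is invariant under vertex scaling. Write $a=\ell_{12}$ and $b=\ell_{34}$, and let $m'_\sigma$ be the measure of the planes meeting both $12$ and $34$. Counting the edges met by each plane gives
\[
4\mu(\sigma)=\ell_{13}+\ell_{14}+\ell_{23}+\ell_{24}+2a+2b-2m'_\sigma .
\]
The edges $12$ and $34$ have degrees $q$ and $p$, and the other four have degree four. So \eqref{eq:crofton} becomes
\[
\cR=\pi\sum_\sigma\Big(\frac{2a}{q}+\frac{2b}{p}-m'_\sigma\Big).
\]
To estimate $m'_\sigma$ we may assume $a\ge b$. Let $\rho$ be the distance between the two segments. Clearly $m'_\sigma\le b$. A uniformly random plane through a point of $34$ meets $12$ with probability at most $a/(\pi\rho)$. Integrating over $34$ gives $m'_\sigma\le2ab/(\pi\rho)\le ab/\rho$. Since $\ell_{13},\ell_{24}\le\rho+2a$, the two bounds combine to
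\[
m'_\sigma\le\frac{3ab}{\rho+2a}\le\frac{3ab}{\sqrt{\ell_{13}\ell_{24}}}\le3\sqrt{\frac{ab}{pq}} .
\]
As $2a/q+2b/p\ge4\sqrt{ab/(pq)}$, we conclude that $\cR\ge\pi\sum_\sigma\sqrt{ab/(pq)}$.
\end{proof}

\end{document}
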